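\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ns}{{\rm ns}}
\newcommand{\A}{{\cal A}}
\newcommand{\Lg}{{\cal L}}

\title{Polarized Parton Distributions and $\alpha_s$ without Parameterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the twist-2 structure function $g_1$ of a single target, given
for $x>x_0$ on any interval of $Q^2$, uniquely fixes $\alpha_s$ and the
polarized non-singlet, singlet and gluon densities for $x>x_0$. The statistical
errors of $\alpha_s$ and of smoothly weighted integrals of the densities obey
bounds common to all parameterizations. We derive a sum rule which gives the
gluon spin in terms of the slope of $\int dx\,\ln x\;g_1$. Both results hold
through NNLO, and beyond it under stated properties of the kernels. The
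coefficients of the sum rule are evaluated to NLO. Its isovector counterpart,
evaluated to NNLO, measures $\alpha_s(M_Z^2)$ with no factorization-scale error
and a renormalization-scale error of about $+0.002/-0.0004$. No data are fitted.
\end{abstract}

\section{Introduction}

The scaling violations of $g_1(x,Q^2)$ depend both on the polarized parton
densities and on the strong coupling. Bl\"umlein and B\"ottcher \cite{BB}
fitted an ansatz for the densities at NLO, propagated the errors of its
parameters, and found
$\alpha_s(M_Z^2)=0.113\pm0.004\,({\rm stat})\pm0.004\,({\rm fac})\,
{}^{+0.008}_{-0.005}\,({\rm ren})$. Later analyses of polarized data gave
$0.1132^{+0.0056}_{-0.0095}$ \cite{BB10} and $0.1123\pm0.0061$ \cite{Deur},
and global fits have now reached NNLO \cite{NNLO}. The fitted densities still
rest on an ansatz, be it a short formula or a neural network. A fit therefore
cannot decide whether a more flexible gluon density could compensate a change
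of $\alpha_s$, or whether the errors stay finite as parameters are added.
The gluon spin is obtained only as the integral of the fitted shape.

The closest earlier approach to these questions is scheme-invariant evolution
\cite{FP,BRN,BB,BS,Lappi}, which trades the densities for observables such as
a structure function and its slope. In the singlet sector this change of
variables requires the coupling as input, and for $g_1$ it is singular at the
first moment, which is the gluon spin. An explicit LO inversion for the
unpolarized gluon was given in \cite{Block}. Truncated moments were used in
\cite{Forte} to obtain $\alpha_s$ from non-singlet data. It was argued in
\cite{LSS} that perfect proton and neutron data fix the quark and gluon
densities for a given coupling. Unpolarized fits are formulated as an inverse
problem in \cite{Hanninen}.

Here we treat the coupling and three arbitrary densities as unknown at the same
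time. We prove uniqueness and bound the errors independently of the ansatz
(Theorem~1). We then resolve the singularity at the first moment and obtain
a sum rule for the gluon spin (Theorem~2). To our knowledge both results are
new. Finally we apply the sum rule to $\alpha_s$ and to lattice results.
We work at twist 2 with massless quarks. The results concern what the data
determine and how; we give no new measured value of $\alpha_s$ or of the gluon
spin.

\section{The parton densities and their errors}

Let $t=\ln Q^2$ and $a=\alpha_s/4\pi$, and let a dot denote $d/dt$. For
$3\le n_f\le6$ flavours with mean squared charge $\langle e^2\rangle$ one has,
in the $\overline{\rm MS}$ scheme,
\begin{equation}
F\equiv\frac{2g_1}{\langle e^2\rangle}=C\otimes f,\qquad
\dot f=P\otimes f,\qquad
\dot a=\beta(a)=-\beta_0a^2-\beta_1a^3-\dots,
\label{model}
\end{equation}
\[
f=\begin{pmatrix}\Delta q_\ns\\ \Delta\Sigma\\ \Delta G\end{pmatrix},\qquad
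C=(C_\ns,C_q,C_g),\qquad
P=\begin{pmatrix}P_\ns&0&0\\0&P_{qq}&P_{qg}\\0&P_{gq}&P_{gg}\end{pmatrix}.
\]
The series $C=(1,1,0)+\sum_{k\ge1}a^kC^{(k)}$,
$P=\sum_{k\ge0}a^{k+1}P^{(k)}$ and $\beta$ are truncated at a fixed order,
and $\beta<0$ between zero and every coupling considered. With
$K(N)=\int_0^1dx\,x^{N-1}K(x)$, harmonic sums $S_k=S_k(N)$ and
$\rho=(N-1)/[N(N+1)]$, the LO kernels are
\begin{align}
P^{(0)}_\ns=P^{(0)}_{qq}&=C_F\Big[3+\frac2{N(N+1)}-4S_1\Big],&
P^{(0)}_{qg}&=2n_f\rho,\nonumber\\
P^{(0)}_{gg}&=C_A\Big[\frac8{N(N+1)}-4S_1\Big]+\beta_0,&
P^{(0)}_{gq}&=\frac{2C_F(N+2)}{N(N+1)},
\label{LO}
\end{align}
where $C_F=4/3$, $C_A=3$ and $\beta_0=11-2n_f/3$.

In the variable $y=\ln(1/x)$, the product $\otimes$ is the ordinary convolution
of distributions supported in $y\ge0$, and $K(N)$ is the Laplace transform.
Let $\A$ be the set of tempered distributions supported in $y\ge0$ which are
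real analytic for $y>0$ and which near $y=0$ have the form
\begin{equation}
K=\partial_y^{\,n}\Big[\theta(y)\sum_{m=0}^{M}h_m(y)\ln^my\Big],
\qquad h_m\ \text{analytic at }0 .
\label{local}
\end{equation}
The bracket keeps its form under integration, so $n$ can always be raised and
$\A$ is a vector space. We use two properties of the kernels.
\begin{itemize}
\item[(K1)] All entries of $C^{(k)}$ and $P^{(k)}$ lie in $\A$, and
$P^{(k)}(N)=O(\ln|N|)$ for ${\rm Re}\,N\ge2$.
\item[(K2)] $P_\ns$, $P_{qg}$ and $C_g$ vanish at $N=1$.
\end{itemize}
Both hold for the published kernels through NNLO \cite{NLO,ZvN,VMRV,MVV14}.
These consist of $\delta(1-x)$, plus-distributions, and harmonic polylogarithms
times rational functions with poles only at $x=0,\pm1$, and they grow
logarithmically as $x\to0$. Beyond NNLO, (K1) and (K2) are hypotheses.
This section uses only (K1).

A \emph{window} is a region $x_0<x\le1$, $t\in I$, with $0<x_0<1$ and $I$ an
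open interval. Eq.~(\ref{model}) closes on a window. We allow $f$ to be any
distribution in $x$, continuously differentiable in $t$. A \emph{weight} is a
smooth function $\varphi(x)$ or $W(x,t)$ on the window which vanishes near
$x_0$ and, in the second case, outside a compact part of $I$.

\begin{theorem}
Let $(a,f)$ solve (\ref{model}) on a window on which $F\not\equiv0$.

(a) Any solution with the same $F$ on the window has the same coupling and
the same three densities there.

(b) Let $O$ be either $\ln\Lambda^2$ or $\int dx\,\varphi(x)f_i(x,t_0)$, with
$\varphi$ a weight and $t_0\in I$. There is a weight $W$ such that
\begin{equation}
\delta O=\int dx\,dt\;W(x,t)\,\delta F(x,t)
\label{weight}
\end{equation}
for every simultaneous first-order variation of the coupling and the densities.
\end{theorem}

Part (b) controls the errors. Consider finely binned data with uncorrelated
errors, so that $\Delta\chi^2=\int dx\,dt\,(\delta F/\sigma)^2$ with a bounded
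function $\sigma(x,t)$. Gaussian error propagation assigns to $O$ the largest
$\delta O$ which the parameters can produce with $\Delta\chi^2\le1$. By
(\ref{weight}) and the Cauchy--Schwarz inequality,
\begin{equation}
\sigma_O^2\le\int dx\,dt\;\sigma^2W^2<\infty
\label{bound}
\end{equation}
\emph{for every parameterization} passing through the given solution, whatever
its number of parameters. The bound includes the correlation between
$\alpha_s$ and $\Delta G$. It need not be small, and it does not cover the
value of a density at a single $x$.

The proof needs two lemmas.

\begin{lemma}
$\A$ is closed under $\otimes$. Every nonzero $K\in\A$ has a convolution
inverse on $x>x_0$, supported in $y\ge0$. If $K$ is a nonzero polynomial in $a$
with coefficients in $\A$, the inverse is smooth in $a$ outside a finite set.
\end{lemma}

\begin{proof}
Near $y=0$ the convolution of $\theta h\ln^my$ and $\theta\tilde h\ln^ly$ is
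\[
y\int_0^1dv\;h(yv)\,\tilde h(y-yv)\,[\ln y+\ln v]^m\,[\ln y+\ln(1-v)]^l ,
\]
which has the form (\ref{local}). For $y>2\epsilon$ split the convolution
integral into $[0,\epsilon]$, $[\epsilon,y-\epsilon]$ and $[y-\epsilon,y]$.
Each outer part is a fixed compactly supported distribution acting on a
function analytic in $y$. The middle part has an analytic integrand. This
proves closure.

Let $K\ne0$. The bracket in (\ref{local}) is nonzero, since otherwise $K$ would
vanish near $0$ and hence everywhere. Let $c\,y^k\ln^my$ be its leading term as
$y\to0$. Multiply $K$ by a smooth cutoff at large $y$ which equals one for
$x\ge x_0$. The transform of $y^k\ln^my$ is
$\partial_k^m[\Gamma(k+1)N^{-k-1}]$, and a smooth cutoff changes it by less
than any power of $1/|N|$ for ${\rm Re}\,N\ge1$. After subtracting finitely
many such terms, the remainder has as many continuous derivatives as we wish,
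so its transform decays as fast as we wish. The transform of the cut-off
kernel is therefore
\[
(-1)^m\,c\,k!\;N^{n-k-1}\ln^mN\,[1+o(1)],\qquad |N|\to\infty,
\]
uniformly for ${\rm Re}\,N\ge1$. Its reciprocal is holomorphic and polynomially
bounded in some right half-plane. It is thus the Laplace transform of a
distribution supported in $y\ge0$, which inverts $K$ for $x>x_0$.

In the polynomial case take the leading term whose coefficient $c(a)$ is not
identically zero. Away from the zeros of $c(a)$ the estimate is locally uniform
in $a$, and all $a$-derivatives of the reciprocal are polynomially bounded too.
\end{proof}

Differentiating (\ref{model}) gives
\begin{equation}
\partial_t^jF=H_j(a)\otimes f,\qquad H_0=C,\qquad
H_{j+1}=\beta\,\partial_aH_j+H_j\otimes P .
\label{jets}
\end{equation}
The rows $H_j$ are polynomials in $a$ with coefficients in $\A$.

\begin{lemma}
Let $a\ne\tilde a$. Each of the three matrices with rows
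\[
{\rm (i)}\ H_j(a),\qquad {\rm (ii)}\ \big(H_j(a),H_j(\tilde a)\big),\qquad
{\rm (iii)}\ \big(H_j(a),H_{j+1}(a)\big),\qquad j\ge0,
\]
has a nonzero minor of maximal size, that is, of size $3$, $6$ and $6$.
\end{lemma}

\begin{proof}
It suffices to prove full rank at one value of $N$. At $N=2$,
\[
P^{(0)}_{qq}=-\tfrac{32}9,\qquad P^{(0)}_{qg}=\tfrac13n_f,\qquad
P^{(0)}_{gq}=\tfrac{16}9,\qquad P^{(0)}_{gg}=-3-\tfrac23n_f .
\]
The eigenvalues of $-P^{(0)}/\beta_0$ are $\lambda_1=32/(9\beta_0)$ and
$\lambda_{2,3}=r\pm\sqrt d/(18\beta_0)$, with $r$ rational and
$d=(6n_f-5)^2+192n_f$. The values $d=745,\,1129,\,1585,\,2113$ are not squares.
Hence the $\lambda_i$ are nonzero and their differences are irrational.

The equation $\beta\,df/da=Pf$ thus has a non-resonant regular singular point
at $a=0$. It has a basis of solutions $\Phi_i=a^{\lambda_i}[v_i+O(a)]$ with
convergent series. As $P^{(0)}_{qg}\ne0$, both singlet eigenvectors have a quark
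component. Therefore
\[
u_i(t)\equiv C\,\Phi_i=a^{\lambda_i}[c_i+O(a)],\qquad c_i\ne0 .
\]
A second running coupling is a translate, $\tilde a(t)=a(t+s)$ with $s\ne0$.
It is a convergent series $a-s\beta_0a^2+\dots$ for small $a=a(t)$. So
$u_i(t+s)$ and $\dot u_i(t)$ are also $a^{\lambda_i}$ times power series, with
\[
\frac{u_i(t+s)}{u_i(t)}=1-s\lambda_i\beta_0a+O(a^2),\qquad
\frac{\dot u_i(t)}{u_i(t)}=-\lambda_i\beta_0a+O(a^2).
\]
Terms with different $i$ cannot cancel, because their powers of $a$ never
coincide. Neither ratio is constant. Hence each of the sets $\{u_i(t)\}$,
$\{u_i(t),u_i(t+s)\}$ and $\{u_i(t),\dot u_i(t)\}$ is linearly independent.
These functions are analytic in $t$, so their matrices of derivatives at any
point have full column rank. Since $\partial_t^ju_i=H_j\Phi_i$, these are the
matrices (i)--(iii) at $N=2$, multiplied on the right by invertible matrices.
\end{proof}

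\begin{proof}[Proof of Theorem 1]
Choose $t_1\in I$ with $F(\cdot,t_1)\ne0$.

(a) Let $(\tilde a,\tilde f)$ give the same $F$. By (\ref{jets}),
$H_j(a)\otimes f-H_j(\tilde a)\otimes\tilde f=0$ for all $j$. Suppose
$a\ne\tilde a$ at $t_1$, and let $\Delta$ be a nonzero maximal minor of (ii).
Multiplying the six corresponding equations by the adjugate matrix gives
$\Delta\otimes f=0$. Lemma~1 gives $f(\cdot,t_1)=0$, a contradiction. Hence
$a=\tilde a$, and the same argument with (i) gives $f=\tilde f$ at each $t$.

(b) A change of $\Lambda$ is a translation in $t$. Every variation therefore
has the form
\[
\delta f=s\dot f+\delta_0f,\qquad \delta F=s\dot F+\delta_0F,\qquad
s=-\delta\ln\Lambda^2,
\]
where $\delta_0f$ solves (\ref{model}) with the original coupling and
$\delta_0F=C\otimes\delta_0f$.

Take a maximal minor $\Delta(a)$ of (iii) which is nonzero at $t_1$, and an
index $l$ with $f_l(\cdot,t_1)\ne0$. Row $3+l$ of the adjugate consists of
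polynomials $B_j(a)$ which satisfy, identically in $a$,
\[
\sum_jB_j\otimes H_j=0,\qquad \sum_jB_j\otimes H_{j+1}=\Delta\,e_l ,
\]
with $e_l$ the $l$th unit row. Consequently
\begin{equation}
\sum_jB_j\otimes\partial_t^j\,\delta F=s\,\Delta\otimes f_l .
\label{shift}
\end{equation}
By Lemma~1, $\Delta\otimes f_l\ne0$, so its integral against some weight in
$(x,t)$ equals one. Integrate (\ref{shift}) against this weight, and move the
convolutions and $t$-derivatives onto it. The result is again a weight, since
all kernels are supported in $y\ge0$. We obtain $s=\int W_s\,\delta F$, which
is (\ref{weight}) for $\ln\Lambda^2$ with $W=-W_s$.

For the densities, (i) and Lemma~1 give
$\delta_0f(t)=\sum_jM_j(t)\otimes\partial_t^j\delta_0F(t)$, with kernels $M_j$
smooth in $t$ on some subinterval of $I$. Let $E(t)$ solve $\dot E=-EP$,
$E(t_0)=1$, in Mellin space. By (K1) and Gronwall's inequality, $E$ and its
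$t$-derivatives are polynomially bounded for ${\rm Re}\,N\ge2$. So $E$ is a
smooth family of kernels supported in $y\ge0$, and $E\otimes\delta_0f$ is
independent of $t$. For a smooth $\psi(t)$ of unit integral supported in the
subinterval,
\[
\delta_0f(t_0)=\int dt\,\psi(t)\sum_jE(t)\otimes M_j(t)\otimes
\partial_t^j\delta_0F(t).
\]
Integrating against $\varphi$ and transposing as before gives
$\int\varphi\,\delta_0f_i(t_0)=\int W_\varphi\,\delta_0F$ with a weight
$W_\varphi$. Then (\ref{weight}) holds with
\[
W=W_\varphi+\Big[\int dx\,\varphi\,\dot f_i(t_0)
-\int dx\,dt\,W_\varphi\dot F\Big]W_s . \qedhere
\]
\end{proof}

For $n_f=3$, proton and neutron data together thus fix $\Delta q+\Delta\bar q$
for each flavour, without $SU(3)$ assumptions.

At LO the inversion for the gluon is elementary. For any target,
$X\equiv\dot F-aP^{(0)}_{qq}\otimes F=aP^{(0)}_{qg}\otimes\Delta G$. From
$1/\rho=N+2+2/(N-1)$ we get
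$2n_fa\,\Delta G=-x\,dX/dx+2X+(2/x)\int_x^1dz\,X(z)$, the polarized analogue
of \cite{Block}. For $x_1>x_0$ this gives
\begin{equation}
\int_{x_1}^1dx\,\Delta G=\frac1{2n_fa}\Big\{x_1X(x_1)+
\int_{x_1}^1dx\,\Big[3+2\ln\frac x{x_1}\Big]X(x)\Big\}.
\label{trunc}
\end{equation}

\section{The gluon spin}

We now turn to the full first moment $\eta_G=\int_0^1dx\,\Delta G$. We assume
that the moments of the densities converge for ${\rm Re}\,N>1-\epsilon$ with
some $\epsilon>0$, as they do for the ansatz of \cite{BB}. Split $F=F_\ns+F_S$,
with $F_\ns=C_\ns\otimes\Delta q_\ns$, and define
\[
\Gamma=\int_0^1dx\,F,\qquad L=\Lg[F],\qquad
\Lg[K]\equiv\int_0^1dx\,\ln x\;K(x),
\]
and likewise $\Gamma_{\ns},\Gamma_S,L_\ns,L_S$. In Mellin space set
\begin{align}
U_\ns&=P_\ns+\dot C_\ns/C_\ns,\qquad
U_S=P_{qq}+(\dot C_q+C_gP_{gq})/C_q,\nonumber\\
R&=\dot C_g+C_qP_{qg}+C_g(P_{gg}-U_S).
\label{UR}
\end{align}
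The coupling is taken small enough that $C_\ns$ and $C_q$ are nonzero at $N=1$.
A prime denotes $d/dN$ at $N=1$, so that $K'=\Lg[K]$.

\begin{theorem}
For any target, with all kernels taken at $N=1$,
\begin{equation}
R'\,\eta_G=\dot L-\sum_{i=\ns,S}\big(U_i'\,\Gamma_i+U_i\,L_i\big),
\label{sumrule}
\end{equation}
where $R'=\dot C_g'+C_qP_{qg}'+C_g'(P_{gg}-U_S)=n_fa+O(a^2)$.
At fixed $n_f$ the following two limits exist and are equal, with no
higher-order correction:
\begin{equation}
\lim_{Q^2\to\infty}\frac d{d\ln Q^2}\int_0^1dx\,\ln x\;g_1(x,Q^2)
=\frac{\sum_qe_q^2}{8\pi}\,\lim_{Q^2\to\infty}\alpha_s\,\eta_G .
\label{limit}
\end{equation}
\end{theorem}

\begin{proof}
Differentiate $F_S=C_q\Delta\Sigma+C_g\Delta G$ with respect to $t$ and
eliminate $\Delta\Sigma$. Together with the non-singlet equation this gives
\begin{equation}
\dot F_S=U_SF_S+R\,\Delta G,\qquad \dot F_\ns=U_\ns F_\ns .
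\label{phys}
\end{equation}
By (K2), $R$ vanishes at $N=1$, which is the singularity mentioned in
Section~1. For the same reason the unknown moment $\Delta G'$ drops out when
(\ref{phys}) is differentiated with respect to $N$ at $N=1$. The sum of the two
differentiated equations is (\ref{sumrule}).

At $N=1$ we have $P_{qq}=O(a^2)$, $P_{qg}=0$ and $P_{gg}+\beta/a=O(a^2)$.
The pair $(\Delta\Sigma(1),a\eta_G)$ therefore obeys a linear system with
coefficients $O(a^2)=O(t^{-2})$. These are integrable, so the pair converges.
The $\Gamma_i$ are then bounded, and $\dot L_i=U_iL_i+O(1)$ with
$U_i=O(t^{-2})$, whence $L_i=O(t)$. Thus $U_iL_i\to0$ and $U_i'\Gamma_i\to0$,
and $\dot L\to n_f\lim a\eta_G$. Multiplying by $\langle e^2\rangle/2$ gives
(\ref{limit}).
\end{proof}

That $\alpha_s\eta_G$ has a finite limit is known from the study of the axial
anomaly \cite{AR}. It cannot be separated from the quark spin in the first
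moment of $g_1$. Eq.~(\ref{limit}) identifies it with an inclusive observable.

We now evaluate the coefficients. At $N=1$ one has $S_1=S_2=1$,
$S_1'=\zeta_2-1$, $S_2'=2\zeta_3-2$ and $\rho'=1/2$. Eq.~(\ref{LO}) gives
$P^{(0)\prime}_{qq}=C_F(5/2-4\zeta_2)$, $P^{(0)\prime}_{qg}=n_f$,
$P^{(0)}_{gq}(1)=3C_F$ and $P^{(0)}_{gg}(1)=\beta_0$. The one-loop Wilson
coefficients \cite{ZvN,GRSV} are
\begin{align*}
C^{(1)}_\ns=C^{(1)}_q&=C_F\Big[2S_1^2-2S_2+3S_1-\frac{2S_1}{N(N+1)}
+\frac1N+\frac2{N+1}+\frac2{N^2}-9\Big],\\
C^{(1)}_g&=-2n_f\rho\,(S_1+1-1/N).
\end{align*}
Hence $C^{(1)}_q(1)=-3C_F$, $C^{(1)\prime}_q=C_F(6\zeta_2-4\zeta_3-6)$ and
$C^{(1)\prime}_g=-n_f$. At two loops \cite{NLO,GRSV},
\begin{align*}
P^{(1)}_{qg}=&-2C_Fn_f\Big[2\rho(S_2-S_1^2)+\frac{4\rho S_1}N
-\frac{5N^5+5N^4-10N^3-N^2+3N-2}{N^3(N+1)^3}\Big]\\
&-4C_An_f\Big[\rho\Big(S_1^2-S_2+S_2\big(\tfrac{N-1}2\big)\Big)
-\frac{4S_1}{N(N+1)^2}\\
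&\hspace{22mm}-\frac{N^5+N^4-4N^3+3N^2-7N-2}{N^3(N+1)^3}\Big].
\end{align*}
Term by term, the derivatives of the two brackets are $0+2-2$ and
$0+(3-\zeta_2)-4$. So $P^{(1)\prime}_{qg}=4C_An_f(1+\zeta_2)$.

For the quark kernels write $\ell_0=\ln x$, $\ell_1=\ln(1-x)$,
$p(x)=2/(1-x)-1-x$ and ${\cal S}(x)=\int_1^xdz\,\ln z\,[1/z-2/(1+z)]$. Terms
with $\delta(1-x)$ do not contribute to $\Lg$. The kernel $P_\ns$ equals the
unpolarized $P^-_\ns$, and for $x<1$ \cite{CFP,NLO}
\begin{align*}
P^{(1)}_{qq}-P^{(1)}_\ns&=4C_Fn_f\big[1-x-(1-3x)\ell_0-(1+x)\ell_0^2\big],\\
\tfrac14P^{(1)}_\ns&=-C_F^2\big[(2\ell_0\ell_1+\tfrac32\ell_0)p
+\tfrac12(3+7x)\ell_0+\tfrac12(1+x)\ell_0^2+5(1-x)\big]\\
&\quad+C_FC_A\big[(\tfrac12\ell_0^2+\tfrac{11}6\ell_0+\tfrac{67}{18}-\zeta_2)p
+(1+x)\ell_0+\tfrac{20}3(1-x)\big]\\
&\quad-C_Fn_f\big[(\tfrac13\ell_0+\tfrac59)p+\tfrac23(1-x)\big]\\
&\quad-C_F(2C_F-C_A)\big[p(-x){\cal S}+(1+x)\ell_0+2(1-x)\big].
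\end{align*}
Besides $\Lg[x^m\ell_0^k]=(-1)^{k+1}(k+1)!/(m+1)^{k+2}$ we need
\begin{gather*}
\Lg[p]=\tfrac54-2\zeta_2,\qquad \Lg[p\ell_0]=4\zeta_3-\tfrac94,\qquad
\Lg[p\ell_0^2]=\tfrac{51}8-12\zeta_4,\\
\Lg[p\ell_0\ell_1]=\tfrac{65}8-\tfrac52\zeta_2-3\zeta_3-\zeta_4,\qquad
\Lg[{\cal S}/(1+x)]=-2\zeta_4,\\
\Lg[{\cal S}]=3-\zeta_2-3\zeta_3,\qquad
\Lg[x{\cal S}]=-\tfrac{37}{16}+\tfrac14\zeta_2+\tfrac32\zeta_3 .
\end{gather*}
The last three follow by partial integration. The difference
$P^{(1)}_{qq}-P^{(1)}_\ns$ then has first moment $-6C_Fn_f$ and logarithmic
moment $\frac{35}2C_Fn_f$, and
\begin{align*}
P^{(1)\prime}_\ns&=C_F^2\big(40\zeta_4-36\zeta_3+10\zeta_2-\tfrac{11}4\big)
-C_FC_A\big(20\zeta_4-\tfrac{142}3\zeta_3+\tfrac{268}9\zeta_2
+\tfrac{259}{18}\big)\\
&\quad+C_Fn_f\big(\tfrac{20}9+\tfrac{40}9\zeta_2-\tfrac{16}3\zeta_3\big)
=-88.094+4.163\,n_f .
\end{align*}
Inserting these values into (\ref{UR}) gives, up to $O(a^3)$,
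\begin{align}
R'&=n_fa\,\big\{1+[4C_A(1+\zeta_2)-3C_F]\,a\big\},\nonumber\\
U_\ns&=3C_F\beta_0a^2,\qquad U_S=U_\ns-6C_Fn_fa^2,\nonumber\\
U_\ns'&=C_F(\tfrac52-4\zeta_2)\,a
+\big[P^{(1)\prime}_\ns-\beta_0C^{(1)\prime}_q\big]a^2,\qquad
U_S'=U_\ns'+\tfrac{29}2C_Fn_fa^2 .
\end{align}
For three flavours the NLO sum rule reads
\begin{align}
3a\,(1+27.74\,a)\,\eta_G&=\dot L+5.440\,a\,\Gamma\nonumber\\
&\quad+a^2\big(6.34\,\Gamma_S+64.34\,\Gamma_\ns-12L_S-36L_\ns\big).
\label{num}
\end{align}
The shape of the gluon density does not appear. The separation of $F$ into
singlet and non-singlet parts, itself fixed by Theorem~1, is needed only in the
$a^2$ term.

The NLO correction to $R'$ is large, $55\%$ at $\alpha_s=0.25$, so a precise
application will need the $a^3$ terms. They follow from (\ref{UR}) and the
kernels of \cite{ZvN,MVV14}; we have evaluated them only for $U_\ns'$, in the
next section. Like the Bjorken sum rule, (\ref{sumrule}) involves the region
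$x\to0$, here with an extra logarithm. Eqs.~(\ref{weight}) and (\ref{trunc})
do not.

\section{The strong coupling constant}

In $g_1^p-g_1^n$ the singlet and the gluon cancel. Since
$\dot\Gamma=U_\ns\Gamma$, eq.~(\ref{sumrule}) becomes
\begin{equation}
\frac{d\langle\ln x\rangle}{d\ln Q^2}=U_\ns'(a),\qquad
\langle\ln x\rangle=\frac{\int_0^1dx\,\ln x\,(g_1^p-g_1^n)}
{\int_0^1dx\,(g_1^p-g_1^n)} .
\label{drift}
\end{equation}
This is the $N$-derivative of the known non-singlet scheme-invariant equation
\cite{FP,BS}. It contains no parton density and no factorization scale, and
$g_A$ and a common normalization of the data cancel. With
$c_1=C^{(1)\prime}_\ns$ and
$c_2=C^{(2)\prime}_\ns-C^{(1)}_\ns(1)\,c_1$, the $a^3$ coefficient of $U_\ns'$
is $P^{(2)\prime}_\ns-\beta_1c_1-2\beta_0c_2$.

Through two loops $C_\ns$ equals the Wilson coefficient of
$F_3^{\nu+\bar\nu}$ \cite{VMRV}. We use the compact approximations of
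\cite{MVV04,MVV08}, which are accurate at the per-mille level. With
$D_k=[\ell_1^k/(1-x)]_+$, and omitting $\delta(1-x)$ terms,
\begin{align*}
P^{(2)}_\ns&\simeq1174.898D_0+714.1\ell_1+1860.2-3505x+297.0x^2-433.2x^3\\
&\quad+\ell_0\ell_1(684+251.2\ell_0)+1465.2\ell_0+399.2\ell_0^2
+\tfrac{320}9\ell_0^3+\tfrac{116}{81}\ell_0^4\\
&\quad+n_f\big[-183.187D_0-\tfrac{5120}{81}\ell_1-216.62+406.5x+77.89x^2
+34.76x^3\\
&\qquad\quad-1.136x\ell_0^3-65.43\ell_0\ell_1-172.69\ell_0
-\tfrac{3216}{81}\ell_0^2-\tfrac{256}{81}\ell_0^3\big]\\
&\quad+\tfrac{64}{81}n_f^2\big[-D_0+\tfrac x{1-x}\ell_0(\tfrac32\ell_0+5)+1
+(1-x)(6+\tfrac{11}2\ell_0+\tfrac34\ell_0^2)\big],\\
C^{(2)}_\ns&\simeq\tfrac{128}9D_3-\tfrac{184}3D_2-31.1052D_1+188.641D_0
-16.40\ell_1^3+78.46\ell_1^2\\
&\quad-470.6\ell_1-149.75-693.2x+0.218x\ell_0^4
+\ell_0\ell_1(33.62\ell_0-117.8\ell_1)\\
&\quad-49.30\ell_0-\tfrac{94}3\ell_0^2-\tfrac{104}{27}\ell_0^3
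+n_f\big[\tfrac{16}9D_2-\tfrac{232}{27}D_1+6.34888D_0\\
&\qquad\quad+0.066\ell_1^3-0.663\ell_1^2+24.86\ell_1-5.738-5.845x-10.235x^2\\
&\qquad\quad-0.190x\ell_0^3+4.265\ell_0\ell_1
+\tfrac{20}9\ell_0(4+\ell_0)\big].
\end{align*}
The further integrals are $\Lg[D_k]=(-1)^{k+1}k!\,\zeta_{k+2}$ and
$J_{ij}=J_{ji}=\int_0^1dx\,\ell_0^i\ell_1^j$, with
\begin{gather*}
J_{11}=2-\zeta_2,\qquad J_{21}=2\zeta_2+2\zeta_3-6,\\
J_{31}=24-6(\zeta_2+\zeta_3+\zeta_4),\qquad
J_{22}=24-8\zeta_2-8\zeta_3-\zeta_4 .
\end{gather*}
Summing the terms gives
\[
P^{(2)\prime}_\ns\simeq-1555.0+219.2\,n_f+2.237\,n_f^2,\qquad
C^{(2)\prime}_\ns\simeq-7.34-4.23\,n_f .
\]
For $n_f=3$, where $\beta_0=9$ and $\beta_1=64$, we obtain
\begin{equation}
\frac{d\langle\ln x\rangle}{d\ln Q^2}=-5.440\,a\,\big[1+v_1a+v_2a^2+O(a^3)\big],
\qquad v_1=11.83,\quad v_2\simeq63.7 .
\label{as}
\end{equation}

For a renormalization scale $\mu$, with $\kappa=\ln(\mu^2/Q^2)$, one replaces
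$a$ by $a(\mu^2)$ and
\[
v_1\to v_1+\beta_0\kappa,\qquad
v_2\to v_2+(2\beta_0v_1+\beta_1)\kappa+\beta_0^2\kappa^2 .
\]
We fix the slope at the value given by $\alpha_s(Q^2)=0.30$ and $\mu=Q$, which
is appropriate to $Q^2\simeq4~{\rm GeV}^2$. As in \cite{BB} we vary $\mu^2$ by
a factor of two. We solve for $a(\mu^2)$ and evolve it back to $Q^2$ at the
same order, using $\beta_2=643.8$ at NNLO. Table~1 shows the outcome.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline\hline
&\multicolumn{2}{c|}{$\alpha_s(Q^2)$}
&\multicolumn{2}{c|}{$\delta\alpha_s(M_Z^2)$}\\ \cline{2-5}
&$\mu^2=2Q^2$&$\mu^2=Q^2/2$&ren.&fac.\\ \hline
NLO fit \cite{BB}&&&$+0.008/-0.005$&$\pm0.004$\\
Eq.~(\ref{as}), NLO&0.328&0.280&$+0.004/-0.003$&none\\
Eq.~(\ref{as}), NNLO&0.311&0.298&$+0.002/-0.0004$&none\\ \hline\hline
\end{tabular}
\end{center}
{\footnotesize {\bf Table 1.} Scale errors of $\alpha_s$. The last two rows
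refer to a prospective measurement of (\ref{drift}). They exclude experimental
errors, power corrections and charm effects. Shifts are carried to $M_Z$ at
fixed $\delta(1/\alpha_s)$ around $\alpha_s(M_Z^2)=0.118$.}

\section{Comparison with lattice results}

The comparison in \cite{BB} concerned non-singlet quark moments. The gluon spin
has since become accessible on the lattice \cite{Yang,Lat25}, and
(\ref{sumrule}) relates it to $g_1$ without an assumed shape of $\Delta G(x)$.
For $n_f=3$ and $\alpha_s=0.25$, corresponding to $Q^2\simeq10~{\rm GeV}^2$,
the gluon term in (\ref{num}) is
\begin{equation}
\frac d{d\ln Q^2}\int_0^1dx\,\ln x\;g_1\,\Big|_{\rm gluon}
=\frac{R'}9\,\eta_G=0.0103\,\eta_G .
\end{equation}
Ref.~\cite{Yang} finds a gluon spin of $0.251(47)(16)$ at this scale, which
equals $\eta_G$ up to a matching correction. It implies a contribution of
$(2.6\pm0.5)\times10^{-3}$ at NLO, the same for protons and neutrons, where
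the error is the lattice error only. Conversely, determining $\eta_G$ to
$\pm0.1$ requires this slope to about $10^{-3}$.

\end{document}
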